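\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Equicontinuous automatic actions and finite-state groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of finite-state automorphisms of a rooted tree acts on the boundary equicontinuously and by $\omega$-regular maps. Bartholdi \cite{Bar} raised the problem of proving the converse. We show that the converse is false. We construct a $2$-generated group with a faithful equicontinuous automatic action on a full shift and with elements of every prime order. This group acts faithfully on no rooted tree of bounded degree. On the other hand, we prove the converse for automatic actions of bounded activity: if such an action of a finitely generated group on a compact language is equicontinuous, then it is conjugate to an action by bounded automata. The hypothesis cannot be relaxed to linear activity.
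\end{abstract}

\section{Introduction}

In this paper we compare two ways in which finite automata can describe a group of homeomorphisms of a space of infinite words.

In the first, each element is a finite-state automorphism of a rooted tree, and its output is produced letter by letter, without looking ahead; see \cite{GNS}. In the second, which Bartholdi developed in \cite{Bar} under the name of \textit{automatic action}, one only asks that the graph of each element be accepted by a B\"uchi automaton. The second class is much larger. It includes substitutional subshifts, for instance.

Finite-state groups act automatically and equicontinuously on the boundary of the tree. After recording this fact, Bartholdi asks for a converse \cite[Section 2, ``Automata groups'']{Bar}. An equicontinuous action on a language preserves an ultrametric, and so induces an action on a rooted tree of balls. He writes: ``I expect this tree to possess some sort of regularity, in such a manner that the action is given by automata.'' The expectation agrees with the theorem of Durand, Host and Skau \cite{DHS}, by which an equicontinuous Vershik map of a stationary properly ordered Bratteli diagram is a stationary odometer.

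We fix the terminology. Let $\Sigma$ be a finite alphabet and let $L\subseteq\Sigma^\omega$ be a non-empty closed $\omega$-regular language. Thus $L$ is compact; without compactness the question is degenerate, since every action on a discrete language is equicontinuous. A homeomorphism of $L$ is \textit{automatic} if its graph is an $\omega$-regular subset of $(\Sigma\times\Sigma)^\omega$. An action of a group $G$ on $L$ by homeomorphisms is automatic if every element of $G$ is. The action is \textit{equicontinuous} if for every $n$ there is $m$ with the following property: whenever $x,y\in L$ have the same first $m$ letters, $g(x)$ and $g(y)$ have the same first $n$ letters for all $g\in G$.

The \textit{activity} $\theta_g(n)$ of $g$ counts the words of length $n$ below which $g$ is not just a replacement of the prefix (Subsection 2.3). For tree automorphisms it is the function introduced by Sidki \cite{Sid}. The bounded automatic actions on $L$, which are the main subject of \cite{Bar}, have bounded activity.

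Our first result answers the question in the negative. The obstruction lies in the abstract group, so no change of metric, tree or coding removes it.

\begin{thmA}
There is a group $G=\langle a,b\rangle$ with the following properties.
\begin{enumerate}
\item[(i)] $G$ has a faithful equicontinuous automatic action on the space of all infinite words over five letters.
\item[(ii)] $G$ has a faithful equicontinuous automatic action on a closed $\omega$-regular language, in which $\theta_g(n)=O(n)$ for every $g\in G$.
\item[(iii)] $G$ has elements of every prime order. No subgroup of finite index in $G$ acts faithfully on a rooted tree of bounded degree.
\item[(iv)] In both actions, the homeomorphism $a$ is not a factor of a subsystem of an automorphism of a rooted tree of bounded degree, acting on the boundary.
\end{enumerate}
\end{thmA}

For bounded activity the expectation is correct, and the resulting automata are again bounded.

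\begin{thmB}
Let a finitely generated group $G$ act automatically on a closed $\omega$-regular language $L$, with $\theta_g$ bounded for each $g\in G$. The following are equivalent.
\begin{enumerate}
\item[(i)] The action is equicontinuous.
\item[(ii)] There are a finite alphabet $Y$, an action of $G$ on the tree $Y^*$ by bounded finite-state automorphisms, and a $G$-equivariant homeomorphism, with $\omega$-regular graph, of $L$ onto a closed $\omega$-regular subset of $Y^\omega$.
\end{enumerate}
\end{thmB}

\begin{corollary}\label{cor}
A finitely generated group has a faithful equicontinuous automatic action of bounded activity if and only if it is isomorphic to a group of bounded finite-state automorphisms of a regular rooted tree. Every such group is amenable.
\end{corollary}

The element $a$ of Theorem A is a binary adding machine which stops at an end marker $A$, $B$ or $C$, and which occasionally moves that marker by one place. One of its cycles, with the least significant digit on the left, is
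$$0000A\to100A\to01A\to11A\to00B\to10B\to011B\to1111B$$
$$\to0000C\to1000C\to\cdots\to1111C\to0000A.$$
During a cycle the number of digits varies only by a factor of $2$, which gives equicontinuity. The lengths of the cycles, however, involve all the Fermat numbers.

Adjoining to long cycles a permutation that moves few points of each, in order to produce large finite subgroups, is a device of B. H. Neumann \cite{Neu}. The proof of Theorem B summarizes each level of a bounded action by a finite graph. This method was used for the orbit relation by Bondarenko and W\"achter \cite{BW} and by Bartholdi \cite{Bar}; here we apply it to pairs of points moved simultaneously.

Section 3 contains the proof of Theorem A and Section 4 that of Theorem B. The actions in Theorem A are not minimal, and we make no claim about minimal actions of unbounded activity.

\section{Preliminaries}

\subsection{Finite-state automorphisms}
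For a finite alphabet $Y$, the set $Y^*$ of finite words is a rooted tree with boundary $Y^\omega$. The \textit{state} of an automorphism $\alpha$ at a vertex $p$ is the automorphism $\alpha_p$ defined by
$$\alpha(pr)=\alpha(p)\,\alpha_p(r).$$
We call $\alpha$ \textit{finite-state} if it has finitely many states. It is \textit{bounded} if, in addition, the number of $p\in Y^n$ with $\alpha_p\neq1$ is bounded independently of $n$. Each of these classes is a group \cite{Sid}. Maps are written on the left.

\begin{lemma}\label{tree}
Let $\alpha$ be an automorphism of a rooted tree in which every vertex has at most $d$ children, and put $M=d!$. Then $\alpha^{M^j}$ fixes every vertex of level $j$. If $\alpha$ has prime order $p$, then $p\leq d$.
\end{lemma}

\begin{proof}
If an automorphism fixes level $j$, its $M$-th power fixes level $j+1$. This gives the first assertion. If $\alpha^p=1$ with $p>d$ prime, then $\alpha$ is a power of $\alpha^{M^j}$ for every $j$, and so $\alpha=1$.
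\end{proof}

\subsection{Residuals}
For $u\in\Sigma^*$ put
$$L^u=\{v\in\Sigma^\omega\mid uv\in L\},\qquad L_n=\{u\in\Sigma^n\mid L^u\neq\emptyset\}.$$
The sets $L^u$ are the \textit{residuals} of $L$. An $\omega$-regular language has finitely many residuals, since $L^u$ depends only on the set of states reached after reading $u$. Conversely, a closed set with finitely many residuals is $\omega$-regular. It is accepted by the deterministic automaton whose states are the non-empty residuals, all of them accepting. We also use that $\omega$-regular relations are closed under Boolean operations, composition and inversion.

Let $g$ be an automatic homeomorphism of $L$. For $u,u'\in\Sigma^n$, let $g^{u,u'}$ be the partial map which sends $v$ to $v'$ when $g(uv)=u'v'$. These maps are the residuals of the graph of $g$, so there are finitely many of them. For fixed $u$, their domains are disjoint compact sets with union $L^u$.

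\begin{lemma}\label{ahead}
There is $c$ such that, for all $n$, the first $n+c$ letters of $x\in L$ determine the first $n$ letters of $g(x)$.
\end{lemma}

\begin{proof}
Two disjoint compact subsets of $\Sigma^\omega$ have no common prefix of length $c$, once $c$ is large. Choose $c$ that works for each of the finitely many pairs of disjoint domains of residuals of $g$.
\end{proof}

\subsection{Activity}
A word $u\in L_n$ is \textit{passive} for $g$ if there is $u'\in L_n$ such that
$$L^u=L^{u'}\quad\text{and}\quad g(uv)=u'v\ \text{ for all }v\in L^u.$$
In that case $u'$ is passive for $g^{-1}$, and we call $u\to u'$ a \textit{passive move} of $g$. Otherwise $u$ is \textit{active}. Let $\theta_g(n)$ be the number of active words in $L_n$. The passive moves of $g$ form a partial bijection of $L_n$, and therefore
\begin{equation}\label{sub}
\theta_{g^{-1}}=\theta_g,\qquad \theta_{gh}\leq\theta_g+\theta_h.
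\end{equation}

In \cite{Bar}, a state of a B\"uchi automaton over $\Sigma\times\Sigma$ is called \textit{trivial} if all infinite paths from it have diagonal labels. The automaton is \textit{bounded} if only finitely many infinite paths never reach a trivial state. The next lemma shows that Theorem B applies to such automata.

\begin{lemma}
If the graph of a homeomorphism $g$ of $L$ is accepted by a bounded B\"uchi automaton, then $\theta_g$ is bounded.
\end{lemma}

\begin{proof}
Successors of trivial states are trivial. In the subgraph of non-trivial states, distinct cycles are disjoint and no path joins two of them. Hence the number of paths of length $n$ ending at a non-trivial state is bounded. So is the number of pairs $(p,p')$ of words of length $n$ for which $g^{p,p'}$ is not contained in the diagonal.

Take $c$ as in Lemma \ref{ahead} for both $g$ and $g^{-1}$. Let $u=pr\in L_n$ with $|r|=c$. All points $g(uv)$ begin with the same word $p'$ of length $n-c$. Suppose that $g^{p,p'}$ is contained in the diagonal, and put $u'=p'r$. Then $g(uv)=u'v$ for all $v\in L^u$.

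The points $g^{-1}(u'v)$, for $v\in L^{u'}$, share their prefix of length $n-c$, which must be $p$. Thus $g^{-1}(u'v)=uv$, and $L^{u'}=L^u$. So $u$ is passive. Consequently every active word of length $n\geq c$ is one of boundedly many words $p$ followed by $c$ letters.
\end{proof}

\section{An adding machine with a moving end marker}

\subsection{The cycles}
For $0\leq c<2^m$, let $[c]_m$ be the binary word of length $m$ with value $c$, least significant digit first. Let $\ell(c)$ be the number of binary digits of $c$, with $\ell(0)=0$. A bar over a binary word exchanges $0$ and $1$. Put
$$\Omega=\{0,1\}^*\{A,B,C\}.$$

Throughout this section $K\geq0$ is an integer and $k=\lfloor K/2\rfloor$. For $0\leq c<2^k$ define
$$w_K(c)=[c]_{K-\ell(c)}.$$
This is the binary expansion of $c$ followed by $K-2\ell(c)$ zeros. Its length lies between $k$ and $K$.

Every binary word is uniquely of the form $z0^j$, where $z$ is empty or ends in $1$. It is therefore equal to $w_K(c)$ for exactly one pair $(K,c)$: namely $K=2|z|+j$, and $c$ is the value of $z$.

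Let $O_K\subseteq\Omega$ consist of the following words, in the order listed:
\begin{align*}
&w_K(0)A,\ w_K(1)A,\ \dots,\ w_K(2^k-1)A,\\
&\overline{w_K(2^k-1)}B,\ \dots,\ \overline{w_K(1)}B,\ \overline{w_K(0)}B,\\
&[0]_KC,\ [1]_KC,\ \dots,\ [2^K-1]_KC.
\end{align*}
The sets $O_K$ partition $\Omega$. We number the words of $O_K$ as $x_{K,i}$, with $i$ taken modulo
$$N_K=2^{k+1}+2^K,$$
starting from $x_{K,0}=0^KA$. Note that $x_{K,2^{k+1}}=0^KC$.

\begin{lemma}\label{digits}
The word $x_{K,i}$ has length at most $K+1$ and begins with $[i\bmod 2^k]_k$.
\end{lemma}

\begin{proof}
The bound on the length is clear, and $2^k$ divides $N_K$. The three rows of the list start at the indices $0$, $2^k$ and $2^{k+1}$. The assertion about the prefix is immediate for the first and third rows. For the second it follows from $\overline{[2^k-1-j]_k}=[j]_k$.
\end{proof}

Define permutations $a$ and $b$ of $\Omega\cup\{0,1\}^\omega$ as follows.
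\begin{itemize}
\item On $\{0,1\}^\omega$, $a$ adds $1$ to a $2$-adic integer. On $\Omega$, it sends $x_{K,i}$ to $x_{K,i+1}$.
\item For every $K$, $b$ exchanges $0^KA$ and $0^KC$. It fixes all other points.
\end{itemize}
Let $G=\langle a,b\rangle$.

\begin{lemma}\label{rules}
On $\Omega$ the permutation $a$ is given by the following rules, in which $i,j\geq0$ and $\varepsilon\in\{0,1\}$:
\begin{align*}
1^i0^{j+2}A&\mapsto0^i10^jA, & 1^i0^\varepsilon A&\mapsto0^i1^\varepsilon B,\\
1^i01^jB&\mapsto0^i1^{j+2}B, & 1^iB&\mapsto0^iC,\\
1^iC&\mapsto0^iA.
\end{align*}
Every other word of $\Omega$ has the form $1^i0z$ and is sent to $0^i1z$.
\end{lemma}

\begin{proof}
If $\ell(c+1)=\ell(c)$, then $w_K(c+1)$ is obtained from $w_K(c)$ by ordinary addition of $1$. Likewise $\overline{w_K(c)}$ is then obtained from $\overline{w_K(c+1)}$ by addition of $1$.

Otherwise $c=2^i-1$ for some $i$, and $w_K(c)=1^i0^{K-2i}$. If $i<k$, then $K-2i\geq2$ and
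$$w_K(c+1)=0^i10^{K-2i-2}.$$
This gives the first rule and, after exchanging $0$ and $1$, the third. If $i=k$, then $K-2i\in\{0,1\}$ and we are at the end of the first row. This gives the second rule. The last two rules describe the ends of the second and third rows, and within the third row $a$ adds $1$.
\end{proof}

\subsection{Two automatic actions}
Put $\Xi=\{0,1,A,B,C\}$, and let $\square$ be a new letter. Let $Z$ be either $\Xi^\omega$ or $\{\square^\omega\}$, and set
$$L(Z)=\{0,1\}^\omega\cup\Omega Z.$$
In both cases $L(Z)$ is closed and $\omega$-regular, and in the first case it is all of $\Xi^\omega$. A point of $\Omega Z$ is uniquely of the form $xz$ with $x\in\Omega$ and $z\in Z$. The formula
$$g(xz)=g(x)z,$$
together with the given action on $\{0,1\}^\omega$, defines a faithful action of $G$ on $L(Z)$.

\begin{proposition}\label{equi}
The action of $G$ on $L(Z)$ is equicontinuous and automatic.
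\end{proposition}

\begin{proof}
Fix $n\geq1$. Call a point \textit{short} if it lies in $O_KZ$ for some $K<2n$, and \textit{long} otherwise. Both sets of points are $G$-invariant. Let $y$ and $y'$ have the same first $3n$ letters, and let $g\in G$.

Suppose that one of the two points is short, say $y=xz$. Then $|x|\leq2n$ by Lemma \ref{digits}. So $y'=xz'$, where $z$ and $z'$ have the same first $n$ letters. Hence $g(x)z$ and $g(x)z'$ have the same first $n$ letters.

Suppose that both points are long. By Lemma \ref{digits}, a long point begins with a binary word $[t]_n$. The map $a$ replaces $t$ by $t+1$ modulo $2^n$, and $b$ does not change $t$. So the first $n$ letters of $g(y)$ depend only on $g$ and on the first $n$ letters of $y$.

This proves equicontinuity. In particular $G$ acts by homeomorphisms.

It remains to recognize the graphs of $a$ and $b$. Each exceptional rule of Lemma \ref{rules} is checked by a finite automaton reading the two words in parallel, and it changes the length by at most one. After the marker, the automaton compares the two tails, storing one letter if the marker has moved. On the complementary $\omega$-regular set, $a$ is the ordinary adding machine. So the graph of $a$ is a finite union of $\omega$-regular relations. The same is clear for $b$.
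\end{proof}

\begin{lemma}\label{linear}
For $Z=\{\square^\omega\}$ we have $\theta_a(n)\leq3n+1$ and $\theta_b(n)\leq1$.
\end{lemma}

\begin{proof}
Write $L=L(Z)$ and let $u\in L_n$.

Suppose first that $u$ is binary, so that $L^u=L$. If $u\neq0^n$, then $b$ fixes every point beginning with $u$. If $u$ has neither of the forms $1^i0^j$ and $1^i01^j$, then no exceptional rule of Lemma \ref{rules} applies to an extension of $u$. In that case $u=1^i0z$, and $u\to0^i1z$ is a passive move of $a$. At most $2n+1$ binary words of length $n$ have been excluded.

Suppose next that $u$ contains a marker, so that $L^u=\{\square^\omega\}$. Then $u$ is passive whenever the image of $u\square^\omega$ has its marker among the first $n$ letters. This always holds for $b$. For $a$ it fails only if $u=1^i01^jB$, and there are at most $n$ such words.
\end{proof}

\subsection{Torsion}
Put $b_i=a^iba^{-i}$ and $H_m=\langle b_0,\dots,b_m\rangle$. The element $b_i$ fixes $\{0,1\}^\omega$ pointwise. On $O_K$ it acts as the transposition
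\begin{equation}\label{transp}
(x_{K,i}\ \ x_{K,i+2^{k+1}}).
\end{equation}

\begin{lemma}\label{torsion}
Every $H_m$ is finite, and $G$ has elements of every prime order.
\end{lemma}

\begin{proof}
Suppose that $K\geq1$ and $2^{k+1}>m$. Then $N_K\geq2^{k+2}$, so the transpositions \eqref{transp} with $0\leq i\leq m$ have disjoint supports. Thus the generators of $H_m$ act as commuting involutions outside a finite union of sets $O_K$. It follows that $H_m$ embeds in the product of a finite symmetric group and a finitely generated elementary abelian $2$-group. So $H_m$ is finite.

Now take $K=2k$ with $k\geq1$. Put $d=2^{k+1}$ and $q=2^{k-1}+1$, so that $N_K=dq$. The elements
$$b_0,\ b_d,\ \dots,\ b_{(q-2)d}$$
preserve the set of $q$ points $x_{K,jd}$, $0\leq j<q$, and act on it as the adjacent transpositions. Hence they generate a finite group which maps onto $Sym(q)$. By Cauchy's theorem it has elements of each prime order $p\leq q$. Since $q$ is unbounded, the lemma follows.
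\end{proof}

We can now prove Theorem A.

\begin{proof}[Proof of Theorem A]
(i) Apply Proposition \ref{equi} with $Z=\Xi^\omega$.

(ii) Apply Proposition \ref{equi} with $Z=\{\square^\omega\}$. Lemma \ref{linear} and \eqref{sub} give $\theta_g(n)=O(n)$ for every $g$.

(iii) The first assertion is Lemma \ref{torsion}. A subgroup of index $r$ contains every element of prime order greater than $r$. By Lemma \ref{tree}, it has no faithful action on a rooted tree of bounded degree.

(iv) Suppose that $(L(Z),a)$ is a continuous equivariant image of a closed invariant subset of the boundary of a tree of degree at most $d$. Put $M=d!$. By Lemma \ref{tree},
$$a^{M^j}(y)\longrightarrow y\qquad\text{for every }y\in L(Z).$$
A point $y=x_{K,0}z$ has least period $N_K$, so $N_K$ divides a power of $M$. For $K=2(2^r+1)$, however, $N_K$ is divisible by the Fermat number $2^{2^r}+1$. These numbers are pairwise coprime, so they cannot all divide powers of $M$.
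\end{proof}

\section{Actions of bounded activity}

In this section $G$ acts automatically on $L$ and $S=S^{-1}$ is a finite generating set. We assume that
$$\sum_{s\in S}\theta_s(n)\leq\beta\qquad\text{for all }n.$$
For $x,y\in L$, write $x\sim_ny$ if $g(x)$ and $g(y)$ have the same first $n$ letters for every $g\in G$. These are $G$-invariant equivalence relations, and $\sim_{n+1}$ refines $\sim_n$. Each $\sim_n$-class consists of points with a common prefix of length $n$.

\subsection{Tiles, gates and types}
A \textit{tile} of level $n$ is a class of the equivalence relation on $L_n$ generated by the passive moves of the elements of $S$. All words $u$ of a tile $T$ have the same residual $L^u$, which we denote by $L^T$. For $u,w\in T$, a product of passive moves gives $g\in G$ such that
\begin{equation}\label{move}
g(uv)=wv\qquad\text{for all }v\in L^T.
\end{equation}

A \textit{gate} of level $n$ is a pair $(s,w)$, where $s\in S$ and $w\in L_n$ is active for $s$. An \textit{exit} of this gate is a word $w'\in L_n$ for which $s^{w,w'}$ is non-empty.

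If $w'$ is an exit of $(s,w)$, then $(s^{-1},w')$ is a gate. Indeed, a passive move of $s^{-1}$ starting at $w'$ would have to end at $w$, and would make $w$ passive for $s$. So each level has at most $\beta$ gates, and each gate has at most $\beta$ exits.

The \textit{diagram} of $u\in L_n$ consists of the following data.
\begin{itemize}
\item The tile of $u$, which is distinguished, and the tiles of all words occurring in gates of level $n$. Each of these tiles $T$ is labelled by $L^T$.
\item The gates $(s,w)$ of level $n$, each labelled by $s$ and attached to the tile of $w$.
\item For each gate $(s,w)$, its exits $w'$, each labelled by the partial map $s^{w,w'}$ and attached to the tile of $w'$.
\end{itemize}
The \textit{type} $\tau(u)$ is the isomorphism class of this labelled incidence structure. The words themselves and the level $n$ are forgotten. Diagrams have bounded size and their labels come from finite sets, so there are finitely many types. Words in the same tile have the same type.

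\begin{lemma}\label{type}
Let $u\in L_n$, let $v,z\in L^u$ and let $j\geq0$. Whether $uv\sim_{n+j}uz$ depends only on $\tau(u)$, $j$, $v$ and $z$.
\end{lemma}

\begin{proof}
A \textit{position} is a triple $(T,v',z')$, where $T$ is a tile of the diagram and $v',z'\in L^T$. Let $(s,w)$ be a gate attached to $T$. Then $v'$ lies in the domain of $s^{w,w'}$ for exactly one exit $w'$. If $z'$ lies in the same domain, we allow a step from $(T,v',z')$ to
$$\bigl(T',\ s^{w,w'}(v'),\ s^{w,w'}(z')\bigr),$$
where $T'$ is the tile of $w'$. If it does not, we call the position $(T,v',z')$ \textit{splitting}.

Let $T_u$ be the tile of $u$. We claim that $uv\sim_{n+j}uz$ if and only if the following holds:
\begin{quote}
$(*)$\quad every position $(T,v',z')$ reachable from $(T_u,v,z)$ is not splitting, and $v'$, $z'$ have the same first $j$ letters.
\end{quote}
Condition $(*)$ depends only on $\tau(u)$, $j$, $v$ and $z$, so the claim proves the lemma.

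Let $(T,v',z')$ be reachable and let $w\in T$. By \eqref{move} and induction on the number of steps, there is $g\in G$ with
$$g(uv)=wv',\qquad g(uz)=wz'.$$
If $v'$ and $z'$ differ in their first $j$ letters, then $g$ shows that $uv\not\sim_{n+j}uz$. If the position is splitting at a gate $(s,w)$, choose $g$ for that word $w$. Then $sg(uv)$ and $sg(uz)$ already differ in their first $n$ letters. This proves one implication.

Conversely, assume $(*)$. We show by induction on the word length of $g$ that
$$(g(uv),g(uz))=(wv',wz')$$
for some $w\in L_n$ such that $(T_w,v',z')$ is reachable. Apply $s\in S$ to such a pair. If $w$ is passive for $s$, the tile and the two tails are unchanged. If $w$ is active for $s$, then, since the position is not splitting, the new pair corresponds to the step through the gate $(s,w)$. This completes the induction. By $(*)$, the points $g(uv)$ and $g(uz)$ have the same first $n+j$ letters for every $g$.
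\end{proof}

\subsection{The tree of classes}
Assume now that the action is equicontinuous. Then the $\sim_n$-classes are open, hence closed and finite in number. Let $\mathcal T$ be the rooted tree whose vertices of level $n$ are the $\sim_n$-classes, with edges given by inclusion. The group $G$ acts on $\mathcal T$.

A vertex of level $n$ is a set $uD$ with $u\in L_n$ and $D\subseteq L^u$. Define its \textit{shape} to be the pair $(\tau(u),D)$. Its descendants are sets $uE$ with $E\subseteq D$.

\begin{lemma}\label{shape}
There are finitely many shapes. For each $j\geq0$, the shape of a vertex $uD$ determines the partition of $D$ given by the descendants $j$ levels below it. In particular $\mathcal T$ has bounded degree.
\end{lemma}

\begin{proof}
By Lemma \ref{type}, the partition of $L^u$ induced by $\sim_{n+j}$ depends only on $\tau(u)$ and $j$. Each of these partitions is finite, and there are finitely many types. The case $j=0$ shows that there are finitely many shapes, and the case $j=1$ bounds the degree.
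\end{proof}

Choose $d\geq2$ bounding the number of children of a vertex, and put $Y=\{1,\dots,d\}$. Fix an order on $\Sigma$. The children of a vertex are disjoint compact sets; number them $1,2,\dots$ in the order of their lexicographically least elements. This identifies $\mathcal T$ with a prefix-closed subset of $Y^*$.

Deleting a common prefix does not affect the lexicographic order. Therefore, by Lemma \ref{shape}, the shape of $uD$ determines the subtree below it as a set of words. It also determines which subset of $D$ corresponds to each word of that subtree.

Next we prove Theorem B.

\begin{proof}[Proof of Theorem B]
If (ii) holds, then $G$ preserves the standard ultrametric of $Y^\omega$. A homeomorphism between compact metric spaces is uniformly continuous in both directions, so (i) follows.

Assume (i). Let $\phi$ send a point of $L$ to the sequence of its $\sim_n$-classes, regarded as a point of $\partial\mathcal T\subseteq Y^\omega$. The classes are open and closed, and a nested sequence of them has exactly one common point. So $\phi$ is an equivariant homeomorphism of $L$ onto $\partial\mathcal T$.

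A non-empty residual of $\partial\mathcal T$ is determined by the shape of a vertex. So is a non-empty residual of the graph of $\phi$, which is the coding map on $D$ for some vertex $uD$. Both sets are closed, and therefore both are $\omega$-regular.

We extend the action from $\mathcal T$ to $Y^*$. Write a word as $pr$, where $p$ is its longest prefix in $\mathcal T$, and put
$$g(pr)=g(p)r.$$
The vertices $p$ and $g(p)$ have the same number of children in $\mathcal T$, and these are numbered from $1$. Hence $g(p)$ is the longest prefix of $g(p)r$ in $\mathcal T$. The formula thus defines an action of $G$ by automorphisms of $Y^*$, and all states at vertices outside $\mathcal T$ are trivial.

Let $s\in S$, let $p=uD$ be a vertex of $\mathcal T$, and write $s(p)=u'D'$. The state $s_p$ is induced by the bijection $D\to D'$ obtained by restricting $s^{u,u'}$. It is therefore determined by the shape of $p$, the shape of $s(p)$ and the residual $s^{u,u'}$. Each of these has finitely many possibilities, so $s$ is finite-state.

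If $u$ is passive for $s$, then $u$ and $u'$ lie in the same tile, $D'=D$, and the bijection is the identity. The two shapes then coincide, and $s_p=1$. Hence the number of vertices of level $n$ at which $s$ has a non-trivial state is at most $\theta_s(n)$ times the number of shapes. So $s$ is bounded. Since bounded finite-state automorphisms form a group, (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $G$ acts faithfully on $L$, then the action on $Y^*$ given by Theorem B is faithful. Conversely, a group of bounded finite-state automorphisms of $Y^*$ acts automatically and equicontinuously on $Y^\omega$. For this action a word is passive exactly when the state at it is trivial, so the activity is bounded. Finally, the group of all bounded finite-state automorphisms of a regular rooted tree is amenable, by the theorem of Bartholdi, Kaimanovich and Nekrashevych \cite{BKN}.
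\end{proof}

\end{document}
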